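\documentclass[reqno,11pt]{amsart}
\usepackage[top=2cm,bottom=2cm,left=2.8cm,right=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb R}
\def\p{\partial}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\ka{\kappa}
\def\d{\,\mathrm d}
\def\L{\mathcal L}
\def\T{\mathcal T}
\def\cH{\mathcal H}
\def\wto{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\agl}[1]{\langle #1\rangle}
\newcommand{\hd}[1]{\smallskip\noindent\underline{\textbf{#1}}.}

\begin{document}

\title[Reactive Polymers with Large Data]{Global Existence and Exponential Relaxation for Reactive Polymeric Fluids with Large Data}
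\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study micro-macro models of living polymers, in which finitely extensible chains break and recombine while an incompressible flow stretches them. We treat the two-species model of Liu, Wang and Zhang and a kinetic form of Cates' scheme with chains of all lengths. In two and three dimensions we construct global weak solutions for arbitrarily large data, with the full drag term, without centre-of-mass diffusion and without detailed balance. For constant reaction rates these solutions converge to equilibrium exponentially fast, even when the relaxation times of the chains are unbounded. Existence rests on a weighted monotonicity inequality for the stress along particle paths. The decay comes from scission, through Han's entropy inequality.

\vspace*{5pt}
\noindent\textit{Keywords}: Global weak solutions; Living polymers; FENE model; Coagulation-fragmentation; Exponential relaxation.

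\noindent\textit{2020 Mathematics Subject Classification}: 35Q35, 35Q84, 35B40, 76A10, 82D60
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Wormlike micelles and other living polymers consist of chains that keep breaking and recombining. In a flow of such a material the distribution of chain lengths is an unknown, together with the velocity and the conformation of the chains. Liu, Wang and Zhang \cite{LWZ} proved that a micro-macro model with two reacting species has global classical solutions for small smooth perturbations of equilibrium. The flows of rheological interest, however, are far from equilibrium and contain chains of many lengths. This paper establishes global existence and relaxation in that range, for finitely extensible springs.

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain and let $\mu>0$. A chain is described by $z=(j,q)$, where $j$ is its number of segments and $q$, its end-to-end vector, lies in a ball $B_j$. Let $Z$ be the set of these pairs and write $\agl f=\sum_j\int_{B_j}f_j\d q$. The velocity $u(t,x)$ and the number density $\Psi(t,x,z)$ solve
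\begin{equation}\label{sys}
\begin{cases}
\p_tu+u\cdot\nabla_xu+\nabla_xp=\mu\Delta_xu+\dv_x\tau(\Psi),\qquad \dv_xu=0,\\[2pt]
\p_t\Psi+u\cdot\nabla_x\Psi+\nabla_q\cdot(\nabla_xu\,q\,\Psi)=m_j\nabla_q\cdot(\nabla_q\Psi+\Psi\nabla_qU)+R(\Psi),\\[2pt]
\tau(\Psi)=\agl{(\nabla_qU\otimes q-\mathrm{Id})\Psi},
\end{cases}
\end{equation}
with $u=0$ on $\p\Omega$ and no flux through $\p B_j$. Species $j$ has a mobility $m_j$, a Maxwellian $M_j$ of unit mass and the potential $U_j=\log(M_j(0)/M_j)$. A single segment is a FENE spring:
\[
M_1(q)=c_k(1-|q|^2)_+^k,\qquad k>1 .
\]
The reactions $z+z'\rightleftharpoons z''$ are indexed by a measure $\pi$. Primes denote evaluation at $z'$ and $z''$. With $h=\Psi/M$, the mass-action term is defined by
\begin{equation}\label{R}
\agl{R(\Psi)\zeta}=\frac12\int r\,(\zeta''-\zeta-\zeta')\d\pi,\qquad r=a\,hh'-b\,h'' .
\end{equation}
The coefficients $a$ and $b$ of recombination and scission are measurable symmetric functions of $(z,z')$. We consider two schemes.
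\begin{itemize}
\item[(L)] \emph{Two species, local in $q$.} Here $j\in\{1,2\}$, $B_1=B_2=B(0,1)$ and $M_2=M_1^2/\int M_1^2$. Further, $z=z'=(1,q)$, $z''=(2,q)$ and $\d\pi=M_2(q)\d q$. For $\Psi_B=\Psi_1$ and $\Psi_A=\Psi_2$ this gives $U_A=2U_B$, $R_A=-(k_1\Psi_A-k_2\Psi_B^2)$ and $R_B=-2R_A$, where $k_1=b/2$ and $k_2=a/(2\int M_1^2)$. It is the system of \cite{LWZ,WZL} with FENE springs.
\item[(C)] \emph{Chains of all lengths.} Here $j\in\{1,2,\dots\}$, $B_j=B(0,j)$, and $M_j=M_1^{*j}$ is the law of the end-to-end vector of $j$ independent segments. Lengths and vectors add, so $z''=z+z'$, and $\d\pi=M(z)M(z')\d z\d z'$. A chain may break at any bond and any two chains may join, as in Cates' theory \cite{Cat}.
\end{itemize}
In both schemes
\begin{equation}\label{marg}
\int\zeta''\d\pi=\agl{(j-1)M\zeta}.
\end{equation}
We say that \emph{detailed balance} holds if $b=\gamma a$ for a constant $\gamma>0$. Smooth solutions then obey
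\begin{equation}\label{law}
\frac{\mathrm d}{\mathrm dt}\int_\Omega\Big(\tfrac12|u|^2+F_\gamma(\Psi)\Big)\d x=-\int_\Omega\big(\mu|\nabla_xu|^2+D(\Psi)+D_R(\Psi)\big)\d x,
\end{equation}
where
\begin{gather*}
F_\gamma(\Psi)=\agl{\Psi(\log(h/\gamma)-1)},\qquad D_R(\Psi)=\frac12\int a\,(hh'-\gamma h'')\log\frac{hh'}{\gamma h''}\d\pi,\\
D(\Psi)=\sum_jm_jI_j(\Psi_j),\qquad I_j(v)=\int_{B_j}\frac{|\nabla_qv+v\nabla_qU_j|^2}{v}\d q .
\end{gather*}

\hd{Brief reviews}
For polymers that do not react, Lin, Liu and Zhang \cite{LLZ} constructed global classical solutions near equilibrium. Large-data weak solutions were found by Lions and Masmoudi \cite{LM} for corotational drag, and by Barrett and S\"uli \cite{BS} in the presence of centre-of-mass diffusion. Masmoudi \cite{Mas} removed both modifications for the FENE model by propagating a defect measure. Entropy methods for the long-time behaviour of these models were developed in \cite{JLLO}.

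Much less is known for reacting polymers. The two-species model was derived in \cite{WZL}, following the macroscopic model of Vasquez, McKinley and Cook \cite{VCM}, and \cite{LWZ} treats it for small data. The large-data result \cite{BGSS} concerns a length distribution that changes the viscosity and carries no elastic stress. The closest large-data work is the preprint of Peng \cite{Peng}. There each dumbbell has an internal label that evolves by a Markov generator. Averaging over the label returns the non-reactive FENE system, and Masmoudi's solution is then lifted along particle paths. This reduction is not available for \eqref{sys}, where the reaction is quadratic and changes the spring, and hence the stress. To our knowledge no large-data existence theorem was known for (L) or (C).

For coagulation and fragmentation without conformation and without flow, convergence to equilibrium goes back to Aizenman and Bak \cite{AB}; see also \cite{Can,CDF}.

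\hd{Equilibrium and conserved mass}
Write $n_j=\int_{B_j}\Psi_j\d q$. The reactions conserve only the segment density $\rho=\agl{j\Psi}$, which is transported by the flow. Under detailed balance the equilibrium of density $\rho>0$ is
\begin{equation}\label{eq}
\Psi^{\rm eq}_j[\rho]=\gamma\sigma^jM_j,\qquad\text{where }\sigma>0\text{ solves }\ \gamma\sum_jj\sigma^j=\rho .
\end{equation}
In (C) this is the exponential length distribution of living polymers.

\subsection{Statement of main results}\mbox{}

\hd{Notations}
Let $Q_T=(0,T)\times\Omega$. The spaces $\mathbb H$ and $\mathbb V$ are the closures in $L^2$ and $H^1$ of the smooth, compactly supported, divergence-free fields on $\Omega$. We write $F=F_1$ and $[f]_s^t=f(t)-f(s)$, and we use the convention $0\cdot\infty=0$. For $v\ge0$ on $B_j$ with mass $n$, put $\Ent_j(v)=\int v\log\frac{v}{nM_j}\d q$. In Sections \ref{sec:lem} and \ref{sec:apriori}, $\nabla$ and $\Delta$ act on $q$ unless stated otherwise.

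A \emph{global weak solution} is a pair $u\in C_w([0,\infty);\mathbb H)\cap L^2_{\rm loc}([0,\infty);\mathbb V)$, $\Psi\ge0$ with the following properties.
\begin{itemize}
\item For all $T,p,j$ we have $\agl{j^p\Psi}\in L^\infty(Q_T)$, $D(\Psi)\in L^1(Q_T)$, $\tau(\Psi)\in L^2(Q_T)$ and $R_j(\Psi)\in L^1(Q_T\times B_j)$.
\item The momentum equation holds against divergence-free test fields, and $(u,\Psi)(0)=(u_0,\Psi_0)$.
\item For all $j$, all $t\ge0$ and all $\zeta\in C^\infty(\R^{1+2d})$,
\end{itemize}
\begin{equation}\label{weak}
\begin{split}
\Big[\iint_{\Omega\times B_j}\Psi_j\zeta\Big]_0^t=\int_0^t\!\!\iint_{\Omega\times B_j}\Big\{&\Psi_j(\p_t\zeta+u\cdot\nabla_x\zeta+\nabla_xu\,q\cdot\nabla_q\zeta)\\
&-m_j(\nabla_q\Psi_j+\Psi_j\nabla_qU_j)\cdot\nabla_q\zeta+R_j(\Psi)\zeta\Big\}.
\end{split}
\end{equation}

\hd{Main results}
Throughout we assume that, for some integer $K\ge1$,
\begin{equation}\label{coef}
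K^{-1}j^{-K}\le m_j\le K,\qquad 0\le a,b\le K,\qquad\text{and } a\ge1/K\text{ in (L)}.
\end{equation}
This allows the Rouse and Zimm mobilities $j^{-1}$ and $j^{-1/2}$, bounded extension-dependent scission rates and, in (C), irreversible degradation. The data $u_0\in\mathbb H$ and $\Psi_0=Mh_0\ge0$ satisfy
\begin{equation}\label{data}
\begin{gathered}
\mathcal E_0:=\|u_0\|_{L^2}^2+\int_\Omega\agl{\Psi_0\log_+h_0}\d x<\infty,\\
\agl{j^p\Psi_0}\in L^\infty(\Omega)\ \text{ for all }p,\qquad \agl{U^3\Psi_0(x)}<\infty\ \text{ for a.e. }x .
\end{gathered}
\end{equation}
The last condition requires no integrability in $x$, and $U_j$ is only logarithmically singular.

\begin{theorem}[Global existence]\label{thm1}
Under \eqref{coef} and \eqref{data}, system \eqref{sys} has a global weak solution, for either scheme. The density $\rho$ is constant along almost every particle path, and for all $t\ge0$
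\begin{equation}\label{en}
\Big[\int_\Omega\tfrac12|u|^2+F(\Psi)\d x\Big]_0^t+\int_0^t\!\!\int_\Omega\big(\mu|\nabla_xu|^2+D(\Psi)\big)\le Ct .
\end{equation}
Under detailed balance, \eqref{en} also holds with $F_\gamma$, $D+D_R$ and $0$ in place of $F$, $D$ and $Ct$.
\end{theorem}

\begin{theorem}[Exponential relaxation]\label{thm2}
Suppose in addition that $a$ and $b$ are positive constants, that $\gamma=b/a$, and that $\agl{j\Psi_0}\ge\rho_*>0$. Then the solution constructed in Theorem \ref{thm1} satisfies
\begin{equation}\label{decay}
\|u(t)\|_{L^2}^2+\int_\Omega\big\langle j\,\big|\Psi(t,x)-\Psi^{\rm eq}[\rho(t,x)]\big|\big\rangle^2\d x\le C(1+\mathcal E_0)\,e^{-ct},\qquad t\ge0 .
\end{equation}
The constants $c,C>0$ depend only on $\Omega,\mu,k,K,a,b,\rho_*$ and the bounds for $\agl{j^p\Psi_0}$. In particular the rate does not depend on the initial energy.
\end{theorem}

\begin{remark}
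In (C) the exponential rate is produced by the reactions. Take $a=b=0$, $m_j=1/j$, $u=0$ and $\Psi_{0,j}=2^{-j}M_j(1+q_1/j)$, and let $v=\int q_1^2M_1$. In $L^2(M_j\d q)$ the function $q_1$ has squared norm $jv$ and Dirichlet integral $1$. The spectral theorem and Jensen's inequality give $\int q_1\Psi_j(t)\d q\ge2^{-j}v\,e^{-t/(vj^2)}$. Taking $j\sim t^{1/3}$ shows that the distance to the limit is at least $ce^{-Ct^{1/3}}$. The idea that breaking accelerates relaxation is due to Cates \cite{Cat}.
\end{remark}

\begin{remark}
Finite extensibility is used to bound the stress in $L^2$. Hookean springs and the other potentials on $\R^3$ considered in \cite{LWZ} are not covered. Without reactions, \cite{Mas} also treats $0<k\le1$. We make no claim about uniqueness or smoothness.
\end{remark}

\subsection{Strategy of the proof}
The law \eqref{law} gives no compactness of $\Psi$ in $x$, while both the drag and the reaction are products of weakly convergent factors. We therefore prove that the velocity gradient itself converges in measure. There are four steps.
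\begin{enumerate}
\item Along a particle path the kinetic equation is driven by a history $\ka(t)=\nabla_xu$, which is only square integrable in time. We solve this equation uniquely. Weighted $L^1$ estimates show that the stress $\T\ka$ is a locally Lipschitz function of $\ka$.
\item The map $\ka\mapsto\mu\ka+\T\ka$ is strongly monotone at each history, once a suitable exponential weight in time is inserted (Lemma \ref{mono}). Small perturbations are controlled by the Lipschitz bound and large ones by the entropy inequality. The weight depends on the path, and no integrability over paths is needed.
\item After concentrations are removed, the momentum equation gives the opposite inequality in the limit. The oscillations of $\nabla_xu$ must then vanish. Splitting the velocity to compute the defect of $|\nabla_xu|^2$ is an idea from \cite{LM,Mas}.
\item For Theorem \ref{thm2} in (C), we separate lengths from conformations. By Han's inequality \cite{Han}, a fragment with $i$ of the $j$ segments inherits at most the fraction $i/j$ of the conformational entropy. Scission thus carries entropy to short chains, which dissipate it at a fixed rate.
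\end{enumerate}

\subsection{Organization of the paper}
Section \ref{sec:der} explains the variational structure of \eqref{sys} and is not used in the proofs. Section \ref{sec:lem} collects the tools, and Section \ref{sec:apriori} contains steps (1) and (2). Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec:ex} and \ref{sec:dec}.

\section{A Formal Energetic Variational Derivation}\label{sec:der}

We apply the method of \cite{LWZ,WZL} to (C) under detailed balance. If the internal coordinates of a chain are in equilibrium for the given $q$, its free energy is $-\log M_1^{*j}(q)$. This leads to $F_\gamma$, whose chemical potential is $\log(h/\gamma)$.

\subsection{The mechanical part}
Let $W$ be the configurational velocity, so that $\p_t\Psi+u\cdot\nabla_x\Psi+\nabla_q\cdot(W\Psi)=R$. Take the friction dissipation $\agl{m_j^{-1}\Psi|W-\nabla_xu\,q|^2}$. The balance of forces in $q$ gives $W=\nabla_xu\,q-m_j\nabla_q\log h$. Variation of the dissipation in $u$ gives the stress $\agl{\Psi\nabla_q\log h\otimes q}=\tau(\Psi)$.

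\subsection{The chemical reaction part}
Regard the net rate $r$ in \eqref{R} as an unknown, with dissipation density $r\log(1+r/(bh''))$. The affinity of the reaction is $\log(hh'/(\gamma h''))$. Equating the two logarithms yields $r=a\,hh'-b\,h''$, and hence \eqref{law}.

\subsection{Comments on the derived model}
For constant $a$ and $b$, integration in $q$ gives, along particle paths,
\begin{equation}\label{BT}
\dot n_j=\frac a2\sum_{i<j}n_in_{j-i}-aNn_j-\frac b2(j-1)n_j+b\sum_{l>j}n_l,\qquad N=\sum_jn_j .
\end{equation}
This is the Blatz--Tobolsky equation \cite{BT}, the discrete form of the kinetics in \cite{Cat}. Each chain is modelled as one dumbbell, so reptation is not included. If $a$ and $b$ vanish unless $j=j'=1$, the reforming term is the convolution $\Psi_1*\Psi_1$ of \cite{VCM}. It is noted in \cite{LWZ} that no entropy structure was available for that model. The scission kernel in \eqref{R} supplies one for this reforming term.

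\section{Preliminaries and Lemmas}\label{sec:lem}

\subsection{The structure of the Maxwellians}

\begin{lemma}\label{max}
The potential $U_j\in C^2(B_j)$ is convex and tends to $+\infty$ at $\p B_j$. There are $\theta\in(0,1)$ and $C$, independent of $j$, such that
\begin{gather}
0\le U\le j|\nabla U|,\qquad0\le\Delta U\le\theta|\nabla U|^2+C,\qquad|\log M_j(0)|\le Cj,\label{pot}\\
\int M_jg^2|\nabla U|^2\le C\int M_j(g^2+|\nabla g|^2),\label{hardy}\\
\Ent_j(v)\le\frac j{4k}\,I_j(v).\label{lsi}
\end{gather}
\end{lemma}

\begin{proof}
We have $\Delta U_1=k^{-1}|\nabla U_1|^2+2kd/(1-|q|^2)$, so any $\theta\in(1/k,1)$ works for $U_1$ and $2U_1$. In (C), $M_1\in C^1\cap W^{2,1}(\R^d)$ because $k>1$, and so $M_j\in C^2(\R^d)$ for $j\ge2$. By Pr\'ekopa's theorem $M_j$ is log-concave, and it is even. Hence $0\le U\le q\cdot\nabla U$ and $|B_j|^{-1}\le M_j(0)\le\sup M_1$. The upper bound for $\Delta U_j$ is equivalent to
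\[
\Delta M_j\ge(1-\theta)|\nabla M_j|^2/M_j-CM_j .
\]
It follows from the case $j=1$ by convolution with $M_{j-1}$, since the Cauchy--Schwarz inequality gives $|\nabla M_j|^2\le M_j\,\big((|\nabla M_1|^2/M_1)*M_{j-1}\big)$.

If $\eta=\eta(U)\ge0$ is a nonincreasing cutoff, then
\[
\int M\eta g^2(|\nabla U|^2-\Delta U)=\int M\nabla(\eta g^2)\cdot\nabla U\le2\int M\eta|g||\nabla g||\nabla U| .
\]
With \eqref{pot} and $\eta\uparrow1$, this proves \eqref{hardy}.

By the Bakry--\'Emery criterion \cite{BGL}, a probability density $e^{-\Phi}$ on a convex open set with $\nabla^2\Phi\ge2k$ satisfies $\Ent\le I/(4k)$. This covers (L). In (C), apply it to $M_1^{\otimes j}$ and the function $(v/M_j)(q^1+\dots+q^j)$.
\end{proof}

Put $V_0=4/(1-\theta)$, and define $V=V_0+U$ in (C) and $V=V_0+U/j$ in (L). In (L), $V$ is the same function of $q$ for both species. For a trace-free matrix $\ka$ let
\[
\L_\ka\zeta=\ka q\cdot\nabla\zeta+m_j(\Delta\zeta-\nabla U\cdot\nabla\zeta).
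\]

\begin{lemma}\label{wt}
For $s\in\{1,2\}$ and every $L\ge0$,
\begin{equation}\label{W}
\L_\ka V^s+Lj^6V^s\le-c\,m_jV^{s-1}|\nabla U|^2+C_L(1+|\ka|^2)j^{K+14}V^{s-1}.
\end{equation}
In \textup{(C)} we also have, for $s\in\{0,1,2\}$ and $\zeta\ge0$,
\begin{equation}\label{Vr}
V''\le C(j'')^3V,\qquad\int V^s\zeta''\d\pi\le C\agl{j^3V^sM\zeta}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\nabla V=e\nabla U$, where $e\in\{1,\frac12\}$. By \eqref{pot} and $|q|\le j$,
\[
\L_\ka V\le-\tfrac12e(1-\theta)m_j|\nabla U|^2+C(1+|\ka|^2)j^{K+2}.
\]
Next, $\L_\ka V^2=2V\L_\ka V+2e^2m_j|\nabla U|^2$, and the last term is absorbed because $V\ge V_0$. Finally, $Lj^6V\le Lj^6(V_0+j|\nabla U|)$ is absorbed by Young's inequality. This proves \eqref{W}.

Let $\delta(z)=\min(1,j-|q|)$. The $M_j$ are uniformly bounded and uniformly Lipschitz, so $M\le C\delta$. For a lower bound, restrict the convolution to $|q^i-q/j|<\delta/(2j^2)$ for $i<j$. All $j$ segments then satisfy $|q^i|\le1-\delta/(2j)$, whence $M\ge(c\delta/j^2)^{(k+d)j}$. Consequently
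\[
V\le Cj^2(1+\log\tfrac1\delta)\qquad\text{and}\qquad1+\log\tfrac1\delta\le CjV .
\]
Since $\delta''\ge\delta$, the first inequality in \eqref{Vr} follows.

For the second, fix $z''=(l,q)$ and $i<l$, and consider $\int M_i(p)M_{l-i}(q-p)V(i,p)^2\d p$. Where $U_i(p)\le-2\log M_l(q)$ we have $V(i,p)\le ClV''$. Elsewhere $M_i(p)V(i,p)^2\le Ce^{-U_i(p)/2}\le CM_l(q)$. The integral is therefore at most $C(lV'')^2M_l(q)$. Sum over $i$ to obtain the case $s=2$. The case $s=0$ is \eqref{marg}, and $s=1$ follows by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The chain rule for the Fokker--Planck operator}
Let $\mathbb K_T$ be the space of trace-free matrix functions in $L^2(0,T)$. Let $\mathcal X_j$ be the set of $v\in C_w([0,T];L^1(B_j))$ such that
\[
V^2v\in L^\infty_tL^1_q,\qquad V|\nabla U|^2v\in L^1_{t,q},\qquad V\nabla v\in L^2_tL^1_q .
\]
We use the cutoffs $\chi_L=\chi(V/L)$, where $\chi$ is smooth and nonincreasing, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. They show that $v(t)\in W_0^{1,1}(B_j)$ for a.e.\ $t$. For $v\ge0$ of mass $n$, the stress of species $j$ therefore satisfies
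\begin{equation}\label{tau}
\tau_j(v):=\int(\nabla U\otimes q-\mathrm{Id})v=\int(\nabla v+v\nabla U)\otimes q,\qquad|\tau_j(v)|\le j\,(nI_j(v))^{1/2}.
\end{equation}
Compare \cite{Mas}.

\begin{lemma}\label{chain}
Let $\ka\in\mathbb K_T$ and $f\in L^1_{t,q}$. Let $v\in\mathcal X_j$ be a distributional solution of $\p_tv+\ka q\cdot\nabla v=m_j\nabla\cdot(\nabla v+v\nabla U)+f$.

\textup{(i)} If $\zeta=V^s$ with $s\in\{0,1,2\}$, and $\zeta f\in L^1_{t,q}$, then
\[
\Big[\int v\zeta\Big]_0^t=\int_0^t\!\!\int(v\L_\ka\zeta+f\zeta),\qquad\Big[\int|v|\zeta\Big]_0^t\le\int_0^t\!\!\int(|v|\L_\ka\zeta+f\zeta\sgn v).
\]
If $V^2f_-$ is integrable, then so is $V^2f$.

\textup{(ii)} Suppose that $v\ge0$, and that $v(0)\log v(0)$, $Vf$ and $(f\log v)_+$ are integrable. Then
\[
\Big[\int v\big(\log\tfrac vM-1\big)\Big]_0^t+m_j\int_0^tI_j(v)\le\int_0^t\tau_j(v):\ka+\int_0^t\!\!\int f\log\tfrac vM .
\]
\end{lemma}

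\begin{proof}
The function $(\p_t-m_j\Delta)v=f+(m_j\nabla U-\ka q)\cdot\nabla v+m_jv\Delta U$ is integrable on $(0,T)\times B'$ for each $B'\Subset B_j$. Let $\Gamma\in C^2$ be convex, with $\Gamma(0)=0$ and $\Gamma'$ bounded. Mollify in $q$, apply the classical chain rule, and remove the mollification using Fatou's lemma. For $0\le\zeta\in C_c^2(B_j)$ we obtain
\[
\Big[\int\Gamma(v)\zeta\Big]_0^t+m_j\iint\Gamma''(v)|\nabla v|^2\zeta\le\iint\Big\{\Gamma(v)\L_\ka\zeta+m_j\big(v\Gamma'(v)-\Gamma(v)\big)\zeta\Delta U+\Gamma'(v)f\zeta\Big\}.
\]
Equality holds for linear $\Gamma$. Take $\zeta=V^s\chi_L$, for which $|\L_\ka\zeta|\le C_jV(1+|\ka|^2+|\nabla U|^2)$ uniformly in $L$. For (i), use $\Gamma(v)=v$ and $\Gamma(v)=\sqrt{v^2+\eps^2}-\eps$. Let $\eps\to0$ and then $L\to\infty$, by dominated convergence. The last assertion of (i) follows from the identity for $\zeta=V^2\chi_L$ by monotone convergence.

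For (ii), take $s=0$ and $\Gamma_\eps'(v)=\log\frac{v+\eps}{1+\eps v}$ with $0<\eps<1$. This function has the sign of $\log v$ and a smaller modulus, and $0\le v\Gamma_\eps'-\Gamma_\eps\le v$. Letting $L\to\infty$ and then $\eps\to0$, Fatou's lemma gives
\[
\Big[\int(v\log v-v)\Big]_0^t+m_j\iint\frac{|\nabla v|^2}v\le m_j\iint v\Delta U+\iint f\log v .
\]
Add the identity in (i) for $-\log M$, which is an affine function of $V$. It remains to use $\int v\Delta U=-\int\nabla v\cdot\nabla U$, which the cutoffs $\chi_L$ justify.
\end{proof}

\subsection{Lagrangian flows}
We use the following results of DiPerna and Lions \cite{DL}. A divergence-free field $u\in L^1(0,T;W^{1,1}(\R^d))$ supported in a ball $\mathbb B$ has a unique flow $X$ with these properties: for a.e.\ $y$ the curve $X(\cdot,y)$ is the integral curve of $u$ issued from $y$, and each $X(t,\cdot)$ is a measure-preserving, a.e.\ invertible map of $\mathbb B$. If such fields $u^\nu$ converge to $u$ in $L^1$, then their flows $X^\nu$ converge to $X$ in measure.

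Composition with $X^\nu$ is unitary on $L^2((0,T)\times\mathbb B)$ and converges strongly to a unitary operator. The inverses therefore converge strongly as well. It follows that
\begin{equation}\label{comp}
g^\nu\to g\ \text{ in }L^1\quad\Longrightarrow\quad g^\nu\circ X^\nu\to g\circ X\ \text{ in }L^1,
\end{equation}
both for strong and for weak convergence.

\section{The A-Priori Estimates}\label{sec:apriori}

\subsection{The equation along a particle path}
For $\ka\in\mathbb K_T$ consider
\begin{equation}\label{mic}
\p_t\vp+\ka q\cdot\nabla\vp=m_j\nabla\cdot(\nabla\vp+\vp\nabla U)+R(\vp),\qquad\vp(0)=\vp_0 .
\end{equation}
Now $h=\vp/M$. We call $\vp_0\ge0$ \emph{admissible} if $\agl{\vp_0\log_+h_0}$ and all $\agl{j^pV^2\vp_0}$ are finite. A \emph{solution} is a distributional solution $\vp\ge0$ such that $\vp_j\in\mathcal X_j$ and $R_j(\vp)\in L^1_{t,q}$ for each $j$, and such that for every $p$
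\[
\agl{j^pV^2\vp}\in L^\infty(0,T),\qquad\agl{j^pV|\nabla U|^2\vp}\in L^1(0,T),\qquad\agl{j^pV|\nabla\vp|}\in L^2(0,T).
\]
Constants $C$ may depend on $T$, on the parameters and on the length moments $\agl{j^p\vp_0}$, but not on $\ka$. Constants $C_*$ may also depend on upper bounds for the $L^2$ norms of the histories involved and for the quantities in the definition of admissibility.

\begin{proposition}[A-priori estimate]\label{prop}
For admissible $\vp_0$ and $\ka\in\mathbb K_T$, problem \eqref{mic} has exactly one solution. Write $\T\ka=\tau(\vp)$.
\begin{itemize}
\item[(a)] The mass $\rho=\agl{j\vp}$ is constant, each $\vp(t)$ is admissible, $\agl{j^p\vp}\le C$ and $|\tau(\vp)|^2\le CD(\vp)$.
\item[(b)] We have
\[
[F(\vp)]_0^t+\int_0^tD(\vp)\le\int_0^t\T\ka:\ka+C_1t,
\]
where $C_1$ depends on the data only through an upper bound for $\rho$. Under detailed balance this also holds with $F_\gamma$, $D+D_R$ and $0$ in place of $F$, $D$ and $C_1$.
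\item[(c)] There is $g\in L^2(0,T)$, depending only on $\vp$, such that for all $\eps\in\mathbb K_T$ and $t\le T$
\[
\|\T(\ka+\eps)-\T\ka\|_{L^2(0,t)}\le C_*\int_0^tg|\eps| .
\]
\item[(d)] Let $\ka^\nu\wto\ka$ in $\mathbb K_T$ and $\vp_0^\nu\to\vp_0$ in $L^1(Z)$, with each admissibility quantity bounded. Then $\vp^\nu\to\vp$ in $L^1((0,T)\times Z)$, $\tau(\vp^\nu)\to\tau(\vp)$ in $L^1(0,T)$, and $\vp^\nu(t)\wto\vp(t)$ in $L^1(Z)$ for each $t$. The quantities $F_\gamma(\vp(t))$, $\int_0^tD$ and $\int_0^tD_R$ are lower semicontinuous along the sequence.
\end{itemize}
\end{proposition}

The proof occupies the next three subsections. We will use the inequality $h\log h\ge-jh-e^{-j}$, which gives $\agl{\vp\log_-h}\le\rho+1$ and $F\ge-C$.

\subsection{Estimates on moments}\label{sub:mom}
Let $\vp$ be a solution. In this subsection $r$ may be multiplied by any measurable symmetric factor $\lambda(t,\cdot)\in[0,1]$.

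Put $\zeta=j^pV^s$ with $s\in\{0,1,2\}$. In (C), \eqref{Vr} and $j''\le2jj'$ give, for $f,g\ge0$,
\begin{equation}\label{bil}
\begin{split}
\int\Big(\frac fM\Big)\Big(\frac gM\Big)'(\zeta+\zeta'+\zeta'')\d\pi&\le C\agl{j^6\zeta f}\agl{j^{p+6}g}+\agl f\agl{\zeta g},\\
\int\Big(\frac fM\Big)''(\zeta+\zeta'+\zeta'')\d\pi&\le C\agl{j^3\zeta f}.
\end{split}
\end{equation}
Thus $\agl{\zeta|R|}\in L^1(0,T)$. In (L) the same holds by the last assertion of Lemma \ref{chain}(i), because $R_2\ge-C\vp_2$ and $R_1=-2R_2$. We may therefore sum Lemma \ref{chain}(i) over $j$ with polynomial weights.

The weight $j$ shows that $\rho$ is constant. In (L) this bounds all length moments. In (C), for integers $p\ge2$, scission decreases $\agl{j^p\vp}$ and recombination contributes at most $C\rho\agl{j^{p-1}\vp}$. By induction $\agl{j^p\vp}\le C$. Then \eqref{tau} gives $|\tau|^2\le\agl{j^2\vp/m_j}D\le CD$.

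Now let $s\in\{1,2\}$. In (C) we have $\agl{\zeta|R|}\le C\agl{j^6\zeta\vp}$ by \eqref{bil}. In (L) it suffices to take $p=1$, and then $\agl{\zeta R}=0$. In both cases \eqref{W} yields
\[
\big[\agl{j^pV^s\vp}\big]_0^t+c\int_0^t\agl{m_jj^pV^{s-1}|\nabla U|^2\vp}\le C\int_0^t(1+|\ka|^2)\agl{j^{p+K+14}V^{s-1}\vp}.
\]
Taking first $s=1$ and then $s=2$, we conclude that for every $p$
\begin{equation}\label{mom}
\sup_{t\le T}\agl{j^pV^2\vp}+\int_0^T\agl{j^pV|\nabla U|^2\vp}\le C_* .
\end{equation}
The Cauchy--Schwarz inequality also gives
\begin{equation}\label{grad}
\agl{j^pV|\nabla\vp|}\le\big(D^{1/2}+\agl{m_j|\nabla U|^2\vp}^{1/2}\big)\agl{j^{2p}V^2\vp/m_j}^{1/2}.
\end{equation}

\subsection{Estimates on differences}
Let $\vp$ and $\tilde\vp$ be solutions with the same datum and the histories $\ka$ and $\ka+\eps$. Put $v=\tilde\vp-\vp$ and $w=|v|$. Then $v$ solves the equation of Lemma \ref{chain} with history $\ka+\eps$ and source
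\[
f=R(\tilde\vp)-R(\vp)-\eps q\cdot\nabla\vp .
\]
Set $P=K+15$, $g=\agl{j^{P+1}V|\nabla\vp|}\in L^2(0,T)$ and $\beta(t)=\int_0^tg|\eps|$.

In (C), use the weight $j^P$ in Lemma \ref{chain}(i). Scission is linear, and its contribution is at most
\[
\frac12\int b\,(w/M)''\big(j^P+(j')^P-(j'')^P\big)\d\pi\le0 .
\]
Recombination contributes at most $C\agl{j^Pw}\agl{j^P(\vp+\tilde\vp)}$.

In (L), $R_2(\tilde\vp)-R_2(\vp)=\alpha_1v_1-\alpha_2v_2$ with $\alpha_1,\alpha_2\ge0$. Hence, pointwise in $q$,
\begin{equation}\label{sign}
\sum_jj\big(R_j(\tilde\vp)-R_j(\vp)\big)\sgn v_j=2(\alpha_1v_1-\alpha_2v_2)(\sgn v_2-\sgn v_1)\le0,
\end{equation}
and we use the weight $j$. In both cases Gronwall's lemma gives
\begin{equation}\label{L1}
\agl{j^Pw(t)}\le C\beta(t).
\end{equation}
This proves uniqueness.

Next use the weight $jV$. The reaction contributes at most $C_*\agl{j^7Vw}$ in (C), by \eqref{bil} and \eqref{mom}. In (L) its contribution is nonpositive by \eqref{sign}. So \eqref{W} and \eqref{L1} give
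\[
c\int_0^t\agl{m_j|\nabla U|^2w}\le C_*\int_0^t(1+|\ka+\eps|^2)\agl{j^Pw}+\beta(t)\le C_*\beta(t).
\]
Since $|\tau(\tilde\vp)-\tau(\vp)|^2\le2\agl{m_j|\nabla U|^2w}\agl{j^2w/m_j}+C\agl w^2$, assertion (c) follows.

\subsection{Entropy estimates and construction of the solution}
For $\nu\in\mathbb N$ retain the species $j\le\nu$, and take the datum $\min(\vp_0,\nu M)$. Replace $h$ by $h_+$ in $r$, and multiply $r$ by
\[
\lambda_\nu=\frac{\mathbf 1\{\max(j'',U,U',U'')\le\nu\}}{1+(h^2+(h')^2+(h'')^2)/\nu}.
\]
The resulting term $R^\nu$ is bounded and compactly supported in $q$, and $R^\nu\ge-C_\nu\vp_+$. The map $h\mapsto R^\nu/M$ is Lipschitz on $L^2(M)$. Moreover
\[
\Big|\int M_jh\,\ka q\cdot\nabla\zeta\Big|\le j|\ka|\,\|h\|_{L^2(M)}\|\nabla\zeta\|_{L^2(M)},\qquad|\ka|^2\in L^1(0,T).
\]
The standard variational theory of parabolic equations thus gives a solution $h^\nu\in C([0,T];L^2(M))\cap L^2(0,T;H^1(M))$. Testing with its negative part shows that $h^\nu\ge0$. Inequality \eqref{hardy}, applied to $1$, $V$ and $h^\nu$, shows that $\vp_j^\nu=M_jh_j^\nu\in\mathcal X_j$. Hence \S\ref{sub:mom} and Lemma \ref{chain}(ii) apply to $\vp^\nu$.

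Each gain or loss term in $R^\nu\log h$ is bounded above by an integrable function, so these terms can be regrouped as in \eqref{R}. Omitting the index $\nu$, we get
\[
[F_\gamma(\vp)]_0^t+\int_0^tD\le\int_0^t\tau:\ka+\frac12\int_0^t\!\!\int\lambda r\log\frac{\gamma h''}{hh'}\d\pi .
\]
Under detailed balance the last term is the truncated version of $-\int_0^tD_R$. In general take $\gamma=1$ and write $\xi=hh'$, $\eta=h''$. Then $r\log(\eta/\xi)\le a\eta+b\xi$, and in (C) the $\pi$-integral of this is at most $K(\rho+\rho^2)$. In (L), distinguishing $\xi\ge2K^2\eta$ from $\xi<2K^2\eta$ gives
\[
r\log(\eta/\xi)+\tfrac1{2K}\,\xi\log_+(\xi/\eta)\le C\eta .
\]
This proves (b) for the approximations. As $|\tau|^2\le CD$, we deduce
\begin{equation}\label{ent}
\sup_{t\le T}\agl{\vp\log_+h}+\int_0^TD\le C_*,\qquad\text{and in (L)}\quad\int_0^T\!\!\int\lambda\,\xi\log_+\frac\xi\eta\d\pi\le C_* .
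\end{equation}

We now pass to the limit. By \eqref{mom}, \eqref{grad} and \eqref{ent}, each $\vp_j^\nu$ is bounded in $L^2(0,T;W^{1,1})$ and $R_j^\nu$ is bounded in $L^1_{t,q}$. Hence $\p_t\vp_j^\nu$ is bounded in $L^1(0,T;H^{-3})$. The Aubin--Lions--Simon lemma \cite{Sim} and the length moments give a subsequence converging a.e.\ and in $L^2(0,T;L^1(Z))$, with any polynomial weight in $j$. The stress converges in $L^1(0,T)$, because
\[
\agl{j|\nabla U||\vp^\nu-\vp|}^2\le\agl{j^2|\nabla U|^2(\vp^\nu+\vp)}\agl{|\vp^\nu-\vp|}.
\]
We have $\lambda_\nu\to1$ a.e. In (C) the reaction terms converge in $L^1$ by \eqref{bil}. In (L) they converge by Vitali's theorem and \eqref{ent}, since
\[
\lambda\xi\le L\eta+(\log L)^{-1}\lambda\,\xi\log_+(\xi/\eta)\qquad\text{for every }L>1 .
\]

By \eqref{ent} and the length moments, all $\vp^\nu(t)$ lie in one weakly compact subset of $L^1(Z)$. The equation then gives weak convergence for every $t$, and the limit is weakly continuous in time. The functionals $F_\gamma$ and $D$ are lower semicontinuous by convexity, and the reaction dissipations are so by Fatou's lemma. Also $F_\gamma(\vp_0^\nu)\to F_\gamma(\vp_0)$ by dominated convergence, and $\tau(\vp^\nu)\wto\tau(\vp)$ in $L^2$. The limit therefore satisfies \eqref{mic}, (a), (b), \eqref{mom} and \eqref{ent} with $\lambda=1$. By \eqref{grad} it is a solution.

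The same compactness argument applies to the sequence in (d). The product $\ka^\nu\vp^\nu$ passes to the limit because $\vp^\nu$ converges strongly in $L^2(0,T;L^1)$, and uniqueness identifies the limit. This completes the proof of Proposition \ref{prop}.\qed

\subsection{Closing the estimates}
By uniqueness, the values of $\T\ka$ on $(0,t)$ depend only on those of $\ka$ on $(0,t)$. Parts (a) and (b) give
\begin{equation}\label{coer}
c\int_0^t|\T\ka|^2\le f_0+\int_0^t\T\ka:\ka\quad(t\le T),\qquad f_0=C+\agl{\vp_0\log_+h_0}.
\end{equation}
In particular $\|\T\ka\|_{L^2}^2\le C(f_0+\|\ka\|_{L^2}^2)$. The next lemma is the key to the compactness argument. It puts no restriction on the size of $\eps$.

\begin{lemma}[Weighted monotonicity]\label{mono}
For each admissible $\vp_0$ and each $\ka\in\mathbb K_T$ there is an integer $L$ such that, for all $\eps\in\mathbb K_T$,
\begin{equation}\label{M}
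\frac\mu4\int_0^T|\eps|^2\d t\le\int_0^Te^{L(T-t)}\,G\d t,\qquad G=\mu|\eps|^2+\big(\T(\ka+\eps)-\T\ka\big):\eps .
\end{equation}
\end{lemma}

\begin{proof}
Let $A(t)=\int_0^t|\eps|^2$. Applying \eqref{coer} to $\ka+\eps$ gives $\int_0^t\T(\ka+\eps):\eps\ge-f_0-\|\ka\|_{L^2}^2/(4c)$. Hence
\[
\int_0^tG\ge\frac\mu2A(t)-C_0,
\]
where $C_0$ does not depend on $\eps$ or $t$. If $A(t)\ge4C_0/\mu$, the right-hand side is at least $\frac\mu4A(t)$.

Otherwise apply Proposition \ref{prop}(c) to $\eps\mathbf 1_{(0,t)}$, which lies in a fixed ball of $\mathbb K_T$. This gives
\[
\int_0^tG\ge\frac\mu2A(t)-C_*\Big(\int_0^tg|\eps|\Big)^2 .
\]
Split $g$ into a part that is small in $L^2$ and a bounded part. For the bounded part use
\[
\Big(\int_0^t|\eps|\Big)^2=2\int_0^t|\eps(s)|\int_0^s|\eps|\d s\le\eta A(t)+\frac T\eta\int_0^tA\qquad(\eta>0).
\]
We obtain $C_*(\int_0^tg|\eps|)^2\le\frac\mu4A(t)+\frac{\mu L}4\int_0^tA$ for an integer $L$ independent of $\eps$ and $t$.

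In both cases $\frac\mu4A(t)\le Y(t):=\int_0^tG+\frac{\mu L}4\int_0^tA$. Thus $\dot Y\le G+LY$ and $Y(0)=0$, which gives \eqref{M}.
\end{proof}

\section{Completion of the Proof for Global Existence}\label{sec:ex}

By \eqref{data} and H\"older's inequality, $\Psi_0(y)$ is admissible for a.e.\ $y\in\Omega$. Let $\vp^y[\ka]$ be the corresponding solution of \eqref{mic}, and let $\T_y\ka$ be its stress. By Proposition \ref{prop}(d), these depend continuously on $(\Psi_0(y),\ka)$ on each set $\agl{\Psi_0(V^3+\log_+h_0)}\le L$. They are therefore jointly measurable in $(y,\ka)$. In \eqref{coer} the constant $c$ is independent of $y$, and $f_0\in L^1(\Omega)$. From now on $\nabla$ acts on $x$.

\subsection{Approximate solutions}
Extend fields on $\Omega$ by zero, and fix a ball $\mathbb B$ containing the $2$-neighbourhood of $\Omega$. Let $J_\nu$ be convolution with an even nonnegative mollifier of radius $1/\nu$. For $v\in L^2(0,T;\mathbb H)$ let $X_v$ be the classical flow of $J_\nu v$, and define $S[v]$ by
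\[
S[v](t,X_v(t,y))=\mathbf 1_\Omega(y)\,\T_y\big[\nabla J_\nu v(\cdot,X_v(\cdot,y))\big](t).
\]
By \eqref{coer} and Proposition \ref{prop}(d), the map $v\mapsto S[v]$ is bounded on bounded sets and continuous into $L^2$ with its weak topology. Let $\Phi(v)$ be the solution of the linear problem
\[
\p_tu+J_\nu v\cdot\nabla u-\mu\Delta u+\nabla p=\dv J_\nu S[v],\qquad\dv u=0,\quad u|_{\p\Omega}=0,\quad u(0)=u_0 .
\]
By the Aubin--Lions lemma, $\Phi$ is compact and continuous on $L^2(0,T;\mathbb H)$. If $u=\sigma\Phi(u)$ with $0\le\sigma\le1$, the energy identity and \eqref{coer} give
\[
\tfrac12\|u(t)\|_{L^2}^2+\mu\int_0^t\|\nabla u\|_{L^2}^2\le\tfrac12\|u_0\|_{L^2}^2+\|f_0\|_{L^1}.
\]
Schaefer's theorem yields a fixed point $u^\nu$ on $[0,\nu]$. Let $X^\nu$ be the flow of $J_\nu u^\nu$, and put $S^\nu=S[u^\nu]$ and $\ka^\nu=(\nabla J_\nu u^\nu)\circ X^\nu$. Then $\int_\Omega|\ka^\nu|^2\d y\le\|\nabla u^\nu\|_{L^2}^2$, and for $s\le t$
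\begin{equation}\label{kin}
\Big[\tfrac12\|u^\nu\|_{L^2}^2\Big]_s^t+\int_s^t\Big(\mu\|\nabla u^\nu\|_{L^2}^2+\int_\Omega\T_y\ka^\nu:\ka^\nu\d y\Big)=0 .
\end{equation}

For each $T$, \eqref{coer} bounds $u^\nu$ in $L^\infty(0,T;\mathbb H)\cap L^2(0,T;\mathbb V)$ and $S^\nu$ in $L^2$. Along a subsequence, for every $T$, we have $S^\nu\wto S$ in $L^2$, while $u^\nu\to u$ weakly in $L^2(0,T;\mathbb V)$, strongly in $L^2(Q_T)$ and in $C_w([0,T];\mathbb H)$. The limit solves the momentum equation with stress $S$. Let $X$ be its flow, which preserves $\Omega$ up to null sets, and let $\ka=\nabla u\circ X$. We must show that $S\circ X=\T_y\ka$. Fix $T$. We pass to further subsequences without comment.

\subsection{The defect inequality}

\begin{lemma}\label{defect}
There are trace-free matrix fields $e^\nu\wto0$ in $L^2$, vanishing outside $Q_T$, such that $|e^\nu|^2$ is equi-integrable and
\begin{gather}
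\nabla J_\nu u^\nu-\nabla u-e^\nu\to0\quad\text{in }L^1((0,T)\times\mathbb B),\label{d1}\\
\mu|e^\nu|^2+S^\nu:e^\nu\ \text{ converges weakly in }L^1\text{ to a nonpositive function.}\label{d2}
\end{gather}
\end{lemma}

\begin{proof}
Every bounded sequence in $L^1$ has a subsequence whose truncations at suitable levels tending to infinity are equi-integrable; see \cite{FMP}. So there are $L_\nu\to\infty$ such that
\[
\sigma^\nu=(S^\nu-S)\mathbf 1_{\{|S^\nu-S|\le L_\nu\}}
\]
has equi-integrable square. The remainder $S^\nu-S-\sigma^\nu$ tends to zero in $L^\ell$ for $\ell<2$, and $\sigma^\nu\wto0$. Fix $1<\ell<1+2/d$. Since $u^\nu$ is bounded in $L^{2+4/d}(Q_T)$, the difference $v^\nu=u^\nu-u$ satisfies in $Q_T$
\[
\p_tv^\nu-\mu\Delta v^\nu+\nabla p^\nu=\dv(J_\nu\sigma^\nu+g^\nu),\qquad g^\nu\to0\ \text{ in }L^\ell .
\]

On a periodic box containing $\mathbb B$, let $w^\nu$ and $\tilde w^\nu$ solve the evolutionary Stokes system with zero data and with forces $\dv J_\nu\sigma^\nu$ and $\dv g^\nu$, respectively. For a force $\dv f$, the map from $f$ to the velocity gradient is bounded on $L^p_{t,x}$ for $1<p<\infty$, by the Marcinkiewicz multiplier theorem. Thus $\tilde w^\nu\to0$ in $L^\ell_tW^{1,\ell}_x$. Uniformly in $\nu$, the field $J_\nu\sigma^\nu$ is the sum of a part bounded in $L^4$ and a part arbitrarily small in $L^2$. The same is then true of $\nabla w^\nu$, so $|\nabla w^\nu|^2$ is equi-integrable. Moreover $\nabla w^\nu\wto0$, $w^\nu\to0$ in $L^2$ by the Aubin--Lions lemma, and the pressure $\varpi^\nu$ of $w^\nu$ is bounded in $L^2$.

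The field $v^\nu-w^\nu-\tilde w^\nu$ is divergence free and tends to zero in $L^\ell(Q_T)$. Its curl solves the heat equation in $Q_T$ and tends to zero in distributions, hence locally smoothly. Interior elliptic estimates give $\nabla v^\nu-\nabla w^\nu\to0$ in $L^\ell_{\rm loc}(Q_T)$. Put $e^\nu=\mathbf 1_\Omega J_\nu\nabla w^\nu$. Then \eqref{d1} holds locally away from $\p\Omega$ and the end times, and globally by the $L^2$ bounds.

For $0\le\chi\in C_c^\infty(Q_T)$, test the equation for $w^\nu$ with $\chi w^\nu$:
\[
\iint\chi\big(\mu|\nabla w^\nu|^2+J_\nu\sigma^\nu:\nabla w^\nu\big)=\iint\Big\{\tfrac12|w^\nu|^2\p_t\chi-(\mu\nabla w^\nu+J_\nu\sigma^\nu-\varpi^\nu\mathrm{Id}):(w^\nu\otimes\nabla\chi)\Big\}.
\]
The right-hand side tends to zero. We have $|e^\nu|^2\le J_\nu|\nabla w^\nu|^2$, and the commutator of $J_\nu$ with $\chi$ has norm $O(1/\nu)$ on $L^2$. Therefore
\[
\limsup_{\nu\to\infty}\iint\chi(\mu|e^\nu|^2+\sigma^\nu:e^\nu)\le0 .
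\]
Now $S:e^\nu\wto0$ in $L^1$. Also $(S^\nu-S-\sigma^\nu):e^\nu\to0$ in $L^1$, because the first factor is bounded in $L^2$ and tends to zero in measure, while $|e^\nu|^2$ is equi-integrable. The sequence in \eqref{d2} is equi-integrable, and \eqref{d2} follows.
\end{proof}

\subsection{Strong convergence of the histories}
We first record a consequence of Proposition \ref{prop}(d). Let $\ka_1^\nu$ and $\ka_2^\nu$ be trace-free and bounded in $L^2(Q_T)$. Then
\begin{equation}\label{cont}
\ka_1^\nu-\ka_2^\nu\to0\ \text{ in }L^1(Q_T)\quad\Longrightarrow\quad\T_y\ka_1^\nu-\T_y\ka_2^\nu\to0\ \text{ in measure on }Q_T .
\end{equation}
Indeed, we may assume that the difference tends to zero in $L^1(0,T)$ for a.e.\ $y$. Let $E_\nu$ be the set of $y$ at which both histories have $L^2(0,T)$ norm at most $L$. Its complement has measure $O(L^{-2})$. Fix $y$, and consider the indices for which $y\in E_\nu$. Along them, the two sequences of histories have the same weak subsequential limits. Hence (d) gives $\mathbf 1_{E_\nu}(y)\|\T_y\ka_1^\nu-\T_y\ka_2^\nu\|_{L^1(0,T)}\to0$, and \eqref{cont} follows.

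Put $\eps^\nu=e^\nu\circ X^\nu$ on $Q_T$. Then $|\eps^\nu|^2$ is equi-integrable. By \eqref{comp} and Lemma \ref{defect}, we have $\eps^\nu\wto0$ in $L^2$ and $\ka^\nu-\ka-\eps^\nu\to0$ in $L^1$, and $\mu|\eps^\nu|^2+\T_y\ka^\nu:\eps^\nu$ has a nonpositive weak $L^1$ limit. By \eqref{cont}, the difference $\T_y\ka^\nu-\T_y(\ka+\eps^\nu)$ tends to zero in measure. It is bounded in $L^2$, so its product with $\eps^\nu$ tends to zero in $L^1$. Also $\T_y\ka:\eps^\nu\wto0$. Consequently
\[
G^\nu:=\mu|\eps^\nu|^2+\big(\T_y(\ka+\eps^\nu)-\T_y\ka\big):\eps^\nu
\]
converges weakly in $L^1(Q_T)$ to a nonpositive function.

Let $\Omega_L$ be the set of $y$ at which \eqref{M} holds, with the integer $L$, for all the functions $\eps^\nu(\cdot,y)$. These sets are measurable, and by Lemma \ref{mono} they cover almost all of $\Omega$. For each $L$,
\[
\limsup_{\nu\to\infty}\frac\mu4\int_{\Omega_L}\int_0^T|\eps^\nu|^2\le\lim_{\nu\to\infty}\int_{\Omega_L}\int_0^Te^{L(T-t)}G^\nu\le0 .
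\]
Thus $\eps^\nu\to0$ in measure, and
\begin{equation}\label{strong}
\ka^\nu\to\ka\quad\text{in }L^1(Q_T).
\end{equation}
By \eqref{cont}, $S^\nu\circ X^\nu=\T_y\ka^\nu\to\T_y\ka$ in measure. By \eqref{comp}, $S\circ X=\T_y\ka$.

\subsection{Proof of Theorem \ref{thm1}}
Define $\Psi(t,X(t,y),z)=\vp^y[\ka(\cdot,y)](t,z)$. Then $\tau(\Psi)=S$, so the momentum equation holds. The length moments are bounded and $\rho$ is transported, by Proposition \ref{prop}(a). By (b), $D(\Psi)\in L^1(Q_T)$. The norm of $R_j$ in $L^1_{t,q}$ is bounded uniformly in $y$. In (C) this follows from \eqref{bil}. In (L) it follows from the balance of $n_2$ and $R_2\ge-C\vp_2$.

For a.e.\ $y$, test \eqref{mic} with $\zeta(t,X(t,y),q)\chi_L$, which is absolutely continuous in $t$. The terms containing $\nabla_q\chi_L$ vanish as $L\to\infty$, because $(|\ka|\vp_j+|\nabla_q\vp_j+\vp_j\nabla_qU|)|\nabla_qU|$ is integrable. Integration in $y$ gives \eqref{weak}.

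It remains to prove \eqref{en}. Write $\vp^{\nu,y}=\vp^y[\ka^\nu(\cdot,y)]$. By \eqref{kin} and Proposition \ref{prop}(b),
\[
\tfrac12\|u^\nu(t)\|_{L^2}^2+\int_\Omega\Big\{F(\vp^{\nu,y}(t))+\int_0^t\big(\mu|\ka^\nu|^2+D(\vp^{\nu,y})\big)\Big\}\d y\le\tfrac12\|u_0\|_{L^2}^2+\int_\Omega F(\Psi_0)\d y+Ct .
\]
By \eqref{strong} we may assume that $\ka^\nu(\cdot,y)\to\ka(\cdot,y)$ in $L^1(0,t)$ for a.e.\ $y$. The expression in braces is bounded below. Along any subsequence on which it stays bounded, $\ka^\nu(\cdot,y)\wto\ka(\cdot,y)$ in $L^2(0,t)$, so Proposition \ref{prop}(d) applies. Fatou's lemma in $y$ gives \eqref{en}. The same argument gives the inequality under detailed balance.\qed

\section{Completion of the Proof for Exponential Relaxation}\label{sec:dec}

Let $a$ and $b$ be positive constants, and let $\vp$ solve \eqref{mic} on $[0,\infty)$ with $\rho\ge\rho_*$. Put $H_j=\Ent_j(\vp_j)$ and $n_j^\infty=\gamma\sigma^j$, with $\sigma$ as in \eqref{eq}. In this section constants are independent of time and of $\ka$.

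\subsection{Relaxation of the length distribution}

\begin{lemma}\label{len}
In \textup{(C)}, $\sup_{t\ge0}\agl{j^p\vp}\le C_p$ for every $p$, and $\sum_jj|n_j(t)-n_j^\infty|\le Ce^{-bt/6}$.
\end{lemma}

\begin{proof}
The $n_j$ solve \eqref{BT}. For $j,p\ge2$ and $i=\lfloor j/2\rfloor$ we have $j^p-i^p-(j-i)^p\ge\frac49j^p$. Hence
\[
\frac{\mathrm d}{\mathrm dt}\agl{j^p\vp}\le C\rho\agl{j^{p-1}\vp}-\frac{2b}9\big(\agl{j^p\vp}-\rho\big),
\]
and the moments are bounded by induction on $p$.

For complex $|\xi|<1$ let $Y=\sum_jn_j(1-\xi^j)$. Then $\operatorname{Re}Y\ge0$ and $|Y|\le2\rho$. We use \eqref{R} and the identity
\[
\sum_{i<j}(1-\xi^i)(1-\xi^{j-i})=j+j\xi^j-\frac{1+\xi}{1-\xi}(1-\xi^j)
\]
to obtain
\[
\p_tY+\frac b2\,\xi\p_\xi Y=-\frac a2Y^2+\frac b2\Big(\rho-\frac{1+\xi}{1-\xi}\,Y\Big).
\]
The function $Y^\infty$ built from $n^\infty$ is a stationary solution. Along the characteristic $\xi(s)=\xi e^{-b(t-s)/2}$, $0\le s\le t$, the difference $Y-Y^\infty$ is damped at the rate
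\[
\operatorname{Re}\Big(\frac a2(Y+Y^\infty)+\frac b2\,\frac{1+\xi(s)}{1-\xi(s)}\Big)\ge\frac b2-b|\xi(s)| .
\]
Thus $|Y-Y^\infty|\le4e^2\rho\,e^{-bt/2}$ in the unit disc. By Cauchy's estimate each $|n_j-n_j^\infty|$ obeys the same bound. Use this bound for $j\le e^{bt/6}$, and the second moment for larger $j$.
\end{proof}

\subsection{Additional dissipation from the reactions}

\begin{lemma}\label{lyap}
In either scheme there are constants $A,c>0$ and a function $\cH(t)\ge0$, with $\cH(0)\le C(1+\agl{\vp_0\log_+h_0})$, such that for $0\le s\le t$
\begin{gather}
[\cH]_s^t+c\int_s^t\cH\le A\int_s^t\Big(\tau(\vp):\ka+\frac\mu2|\ka|^2\Big),\label{ly1}\\
\agl{j|\vp(t)-\Psi^{\rm eq}[\rho]|}^2\le C\big(\cH(t)+e^{-ct}\big).\label{ly2}
\end{gather}
\end{lemma}

\begin{proof}[Proof in case \textup{(C)}]
Write $R_j=G_j-\ell_j\vp_j$, where $\ell_j=aN+\frac b2(j-1)$ and
\[
G_j=\frac a2\sum_{i<j}\vp_i*\vp_{j-i}+b\sum_{l>j}\Pi_{j,l},\qquad\Pi_{j,l}(q)=M_j(q)\int M_{l-j}(q')\,h_l(q+q')\d q' .
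\]
Relative entropy is additive on products and does not increase under a map. Hence $\Ent_{i+l}(\vp_i*\vp_l)\le n_lH_i+n_iH_l$.

For the scission terms, consider the symmetric density
\[
h_l(q^1+\dots+q^l)\,M_1(q^1)\cdots M_1(q^l).
\]
Let $\mathsf e_j$ be the entropy of its $j$-segment marginal relative to $n_lM_1^{\otimes j}$. Then $\mathsf e_0=0$, $\mathsf e_l=H_l$ and $\mathsf e_j=\Ent_j(\Pi_{j,l})$. The increments $\mathsf e_{j+1}-\mathsf e_j$ are conditional relative entropies, and they are nondecreasing in $j$ by symmetry and convexity. This gives Han's inequality $\mathsf e_j\le(j/l)H_l$. Since $\Ent_j$ is convex, homogeneous of degree one and lower semicontinuous,
\begin{equation}\label{han}
\Ent_j(G_j)\le a\sum_{i<j}n_{j-i}H_i+b\sum_{l>j}\frac jl\,H_l .
\end{equation}

The sum $H=\sum_jH_j$ is bounded on bounded time intervals, so $G_j\log_+G_j$ is integrable. Since $G_j\log_+\vp_j\le G_j\log_+G_j+\vp_j$, Lemma \ref{chain}(ii) applies, from any initial time. By \eqref{BT}, $n_j>0$ for $t>0$, and $\dot n_j\ge-\ell_jn_j$. So $\dot n_j\log n_j$ is locally bounded above, and $n_j\log n_j$ is absolutely continuous up to $t=0$. Subtract the identity for $n_j\log n_j-n_j$, and use Gibbs' inequality $\int G_j\log(h_j/n_j)\le\Ent_j(G_j)$. In integrated form, between any two times, we get
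\begin{equation}\label{Hj}
\dot H_j+m_jI_j\le\tau_j:\ka-\ell_jH_j+\Ent_j(G_j).
\end{equation}

These inequalities may be summed with bounded weights, because $\sum_jjH_j$ is locally integrable in time. Indeed,
\[
H_j\le\int\vp_j\log_+\vp_j+\int(U+Cj)\vp_j+n_j\log_-n_j,
\]
and Sobolev's inequality gives $\int\vp_j\log_+\vp_j\le C\int\vp_j^{1+1/d}\le Cn_j^{1/d}\|\nabla_q\vp_j\|_{L^1}$. The weighted bounds in the definition of a solution now apply.

Take $\omega_j=A-1/j$ with $A\ge2$, and put $\cH=\sum_j\omega_jH_j$. Insert \eqref{han} into \eqref{Hj} and sum. The reactions contribute $H_j$ with the coefficient
\[
a\sum_in_i(\omega_{i+j}-\omega_j)+b\sum_{i<j}\frac ij(\omega_i-\omega_j)\le\frac{a\rho}j-\frac{b(j-1)}{2j}.
\]
Therefore
\[
\dot{\cH}+(A-1)D+\frac b2H\le A\,\tau:\ka-\sum_j\frac{\tau_j:\ka}j+\Big(a\rho+\frac b2\Big)\sum_j\frac{H_j}j .
\]
By \eqref{tau} and Lemma \ref{len}, the middle term on the right is at most $|\ka|^2+CD$. In the last term, the large values of $j$ contribute at most $\frac b4H$. The finitely many others contribute at most $CD$, by \eqref{lsi}. These constants do not depend on $A$. Choose $A$ so large that the multiples of $D$ are absorbed and $A\mu\ge2$. Since $H\le\cH\le AH$, we obtain \eqref{ly1}.

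Pinsker's inequality $\|\vp_j-n_jM_j\|_{L^1}^2\le2n_jH_j$ and Lemma \ref{len} give \eqref{ly2}. The bound on $\cH(0)$ follows from $\sum_jn_j\log_-n_j\le\rho+1$.
\end{proof}

\begin{proof}[Proof in case \textup{(L)}]
We follow the entropy method of Desvillettes and Fellner \cite{DF}. Take $A=1$ and
\[
\cH=F_\gamma(\vp)-F_\gamma(\Psi^{\rm eq}[\rho])=H_1+H_2+\sum_{j=1}^2\Big(n_j\log\frac{n_j}{n_j^\infty}-n_j+n_j^\infty\Big).
\]
The $n_j^\infty$ are bounded above and away from zero, so \eqref{ly2} follows from Pinsker's inequality. By conservation of mass, the last sum is at most $C(n_1-n_1^\infty)^2$. The differences $n_1-n_1^\infty$ and $n_2-n_2^\infty$ have opposite signs, and $a(n_1^\infty)^2=bn_2^\infty$. Hence
\begin{align*}
\sqrt a\,|n_1-n_1^\infty|&\le|\sqrt a\,n_1-\sqrt{bn_2}|\\
&\le\int M_2\Big(|\sqrt a\,h_1-\sqrt{bh_2}|+\sqrt a\,|h_1-n_1|+\sqrt b\,|\sqrt{h_2}-\sqrt{n_2}|\Big)\\
&\le C(D_R+H_1+H_2)^{1/2}.
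\end{align*}
In the last step we used $(\xi-\eta)\log(\xi/\eta)\ge4(\sqrt\xi-\sqrt\eta)^2$, the bound $M_2\le CM_1$, Pinsker's inequality, and $\int M_2(\sqrt{h_2}-\sqrt{n_2})^2\le H_2$. By \eqref{lsi}, $\cH\le C(D+D_R)$. Proposition \ref{prop}(b), started at time $s$, now gives \eqref{ly1}.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Let $\cH^{\nu,y}$ be the function given by Lemma \ref{lyap} for $\vp^{\nu,y}$, and put
\[
\mathcal Y^\nu=\frac A2\|u^\nu\|_{L^2}^2+\int_\Omega\cH^{\nu,y}\d y .
\]
Integrate \eqref{ly1} in $y$ and add $A$ times \eqref{kin}. The work of the stress cancels, and Poincar\'e's inequality gives
\[
[\mathcal Y^\nu]_s^t+c\int_s^t\mathcal Y^\nu\le0\qquad(0\le s\le t\le\nu).
\]
Hence $\mathcal Y^\nu(t)\le C(1+\mathcal E_0)e^{-ct}$. By \eqref{ly2}, with $\rho_0=\agl{j\Psi_0}$ and a possibly smaller $c$,
\[
\|u^\nu(t)\|_{L^2}^2+\int_\Omega\agl{j|\vp^{\nu,y}(t)-\Psi^{\rm eq}[\rho_0(y)]|}^2\d y\le C(1+\mathcal E_0)e^{-ct}.
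\]
Fix $t$ and $\delta>0$, and add $\delta\|\ka^\nu(\cdot,y)\|_{L^2(0,t)}^2$ to the integrand. This increases the integral by at most $C_t\delta$, uniformly in $\nu$. As in the proof of \eqref{en}, Proposition \ref{prop}(d) and Fatou's lemma allow us to pass to the limit $\nu\to\infty$. Letting $\delta\to0$ and changing variables to $x=X(t,y)$ gives \eqref{decay}.\qed

\end{document}
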